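\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{times}

\newcommand{\para}[1]{\medskip \noindent {\bf #1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\hat r}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\title{Pair Aggregation for Relative-Error Quantiles: \\ Mergeable and Nearly Optimal Summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantile summary estimates ranks in a set of $n$ ordered keys from a few stored keys. When the tail of the data matters, the error should be at most an $\eps$ fraction of the rank itself. When the data is distributed, summaries should be {\em mergeable}, any number of times and in any order.

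A comparison-based summary with relative error must store $\Omega(\eps^{-1}\log(\eps n))$ keys. The best fully mergeable summaries store $O(\eps^{-1}\log^{3/2}(\eps n))$. A nearly optimal size is known for a single stream, and it has been an open problem to obtain one under merges.

In this paper we solve this problem using pair aggregation, the primitive behind structure-aware sampling. We give a fully mergeable summary of size $O(\eps^{-1}\log(\eps n)\sqrt{\log\log(\eps n)})$, with unbiased estimates and Gaussian-type tail bounds. This also improves on the best streaming bound. For streams we reduce the number of keys further, to $O(\eps^{-1}\log(\eps n)\log^*(\eps n))$.
\end{abstract}

\section{Introduction}

Suppose that a service runs on thousands of machines, each of which records measurements all day. The records are too many to ship to one place, so each machine keeps a summary of its own. Summaries are then combined: across machines into one per site, across minutes into one per day, and again in whatever grouping an analyst asks for. By that time the records themselves are gone. We want the result to be as small and as accurate as if it had been built from them directly.

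\begin{example}
Let the records be response times, ordered from slowest to fastest. An operator who tracks the 99.99th percentile of a billion requests is asking about rank $10^5$. An additive error of $0.1\%$ of the data is ten times that rank. A relative error of $1\%$ places the answer within a thousand requests, and the same summary serves the median and every percentile in between.
\end{example}

For additive error, randomized summaries are well understood. With constant failure probability per query, $O(1/\eps)$ keys suffice, even under merges~\cite{ACHPWY,KLL}. Relative error needs $\Omega(\eps^{-1}\log(\eps n))$ keys, since each doubling of the rank needs about $1/\eps$ of them. A summary of this size is easy to extract from the sorted data. The difficulty is to maintain one.

Two approaches come close. The summary of Cormode, Karnin, Liberty, Thaler and Vesel\'y~\cite{CKLTV} is fully mergeable. It reserves enough space in each of its components for the worst input to that component, which leads to size $O(\eps^{-1}\log^{3/2}(\eps n))$. Gribelyuk, Sawettamalya, Wu and Yu~\cite{GSWY} move space between components as the input requires, and come within factors of $\log(1/\eps)$ and $\log\log n$ of the lower bound. Their allocation of space follows the history of one stream, however, and they leave open whether a nearly optimal summary can be fully mergeable. Two summaries that meet in a merge have unrelated histories, and may need their space at different ranks.

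We approach this question through the structure-aware sampling of Cohen, Cormode and Duffield~\cite{CCD}. They build a sample by {\em pair aggregations}, each of which moves weight at random between two keys. Estimates remain unbiased whichever pairs are chosen, and a range is affected only by the pairs that it separates. They use this freedom to obtain small additive error on a data set that is available in full. We use it to decide, in a long sequence of merges, which queries are made to bear each error.

\subsection{Our Contributions}

Our summaries are weighted subsets of the input. They only compare keys, and they only shrink by pair aggregation. The following sizes are for constant failure probability per query, and hold for every outcome of the random choices.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item
For arbitrary merges, we give a summary of size
\[ O\big(\eps^{-1}\log(\eps n)\sqrt{\log\log(\eps n)}\big) \]
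(Theorem~\ref{thm:merge}). It needs no advance bound on $n$. This answers the question above, and lowers the exponent of $\log(\eps n)$ from $3/2$ to its optimal value $1$.
\item
For streams, we give a variant that stores $O(\eps^{-1}\log(\eps n)\log^*(\eps n))$ keys (Theorem~\ref{thm:stream}). Neither bound has a $\log(1/\eps)$ factor, and both improve on~\cite{GSWY}, the best streaming result we know of.
\item
In both cases estimates are unbiased, and failure probability $\delta$ costs a factor $O(\sqrt{\log(1/\delta)})$ in size.
\end{list}
We do not determine whether the remaining factors, $\sqrt{\log\log(\eps n)}$ and $\log^*(\eps n)$, are necessary.

\para{Relation to earlier techniques.}
Splitting the ranks into geometric scales, resetting a scale when enough weight arrives below it, and allocating space by a telescoping count of overlapping phases are ideas of~\cite{GSWY}. Charging a compaction to smaller keys that it spares is from~\cite{CKLTV}, and Domes and Vesel\'y~\cite{DV} use marks and an exponential potential for this purpose. Giving geometrically less space to lighter keys, and sampling the lightest, is from~\cite{KLL}.

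We add three things. A merge is treated separately at each scale, as an insertion into whichever input dominates that scale. A single potential function accounts for all weights, scales and resets at a constant loss. For streams, space is allocated recursively. Appendix~\ref{app:background} gives more background.

\section{Pair aggregation}\label{sec:pair}

Our data is a multiset of $n$ keys from an ordered domain. The {\em rank} $r(y)$ is the number of keys that are at most $y$. A {\em merge tree} is a binary tree with one key at each leaf. The summary at an internal node must be computed from the summaries at its two children. A scheme is {\em fully mergeable} if its guarantees hold for every merge tree. A stream is the case where each merge adds one leaf. The data, the tree and the query do not depend on the random choices. Logarithms are to base $2$, and $x_+=\max\{x,0\}$.

A summary holds a sorted list of keys $z$ with positive integer weights $w(z)$, whose sum is the number of keys summarized. It estimates $r(y)$ by
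\[ \textstyle \hr(y)=\sum_{z\le y}w(z)\ . \]
A leaf stores its key with weight $1$.

\begin{algorithm}[t]
\caption{{\sc Pair-Aggregate}$(z,z',\tau)$}\label{alg:pair}
\begin{algorithmic}[1]
\Require $0<w(z),w(z')<\tau$
\State $\mathit{hi}\gets\min\{\tau,\,w(z)+w(z')\}$; \ $\mathit{lo}\gets w(z)+w(z')-\mathit{hi}$
\State with probability $(w(z)-\mathit{lo})/(\mathit{hi}-\mathit{lo})$, set $(w(z),w(z'))\gets(\mathit{hi},\mathit{lo})$
\State otherwise, set $(w(z),w(z'))\gets(\mathit{lo},\mathit{hi})$
\State delete a key whose weight is $0$
\end{algorithmic}
\end{algorithm}

\para{The primitive.}
Algorithm~\ref{alg:pair} is the pair aggregation of~\cite{CCD}, written for weights instead of probabilities. It is also the step of pivotal sampling~\cite{DT} and of dependent rounding~\cite{Sri}. It preserves the sum of the two weights and the expectation of each. Hence $\hr(y)$ is a martingale under any rule for choosing pairs, and it changes only when $y$ {\em separates} the pair, that is, when $z\le y<z'$. For two keys of weight $w$ and $\tau=2w$, the step keeps one of them by a fair coin and doubles its weight.

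\section{Structure of the summary}\label{sec:structure}

Fix a power of two $k\ge4$, which will be proportional to $1/\eps$, and let $R_i=k2^i$. In a summary of $n$ keys, {\em scale} $i\ge0$ is {\em present} if $R_i<n$. Let $L$ be the number of scales present, so that $L=\lceil\log(n/k)\rceil$ for $n>k$.

\para{Blocks.}
Lay the stored keys in order along $(0,n]$, each occupying an interval whose length is its weight. {\em Block} $i$ consists of the keys whose right endpoint lies in $(R_i,2R_i]$. Keys with right endpoint at most $k$ form the {\em head}, and are never aggregated. Apart from its first key, block $i$ weighs at most $R_i$.

We only aggregate pairs within a block, and never involve the first key of the block. Neither the right endpoint of that key nor the right end of the block moves. Therefore aggregation does not move any key to a different block.

\para{Three kinds of keys.}
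Let $m$ be the smaller of $k$ and the least power of two that is at least $\sqrt{\log(L+2)}$. Block $i$ has two thresholds,
\[ \tau_i=\frac{mR_i}{k^3}\ \le\ \omega_i=\frac{R_i}{km}\ ,\qquad\text{with}\qquad \sqrt{\tau_i\omega_i}=\frac{R_i}{k^2}\ . \]
\begin{list}{\labelitemi}{\leftmargin=1em}
\item {\bf Light keys} have $w<\tau_i$. We aggregate them freely, with threshold $\tau_i$.
\item {\bf Heavy keys} have $w\ge\omega_i$. A block has at most $km+1$ of them, and we leave them alone.
\item {\bf Medium keys} have $\tau_i\le w<\omega_i$. Here the choice of pairs matters.
\end{list}
Merging can only increase $m$ and the block number of a key. So a light key stays light until an aggregation gives it weight exactly $\tau_i$, and all other weights are powers of two.

\para{Cells and marks.}
Let $\ell^*=2\log(k/m)$. For $0\le\ell<\ell^*$, {\em cell} $\ell$ of block $i$ is the sorted list of its keys of weight $2^\ell\tau_i$. Define
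\begin{equation}\label{eq:sq}
s_\ell=2^{\lceil\ell/2\rceil+1},\qquad q_\ell=\frac{R_i}{2^\ell\tau_is_\ell}\ ,\qquad\text{so that}\qquad 1\le q_\ell\le m^22^{3(\ell^*-\ell)/2}\ .
\end{equation}
We cut the cell into {\em sections} of $2s_\ell$ consecutive keys, numbered $1,2,\ldots$ from the smallest. The last section may be incomplete.

Each medium key carries a {\em mark} bit. {\sc Compact} (Algorithm~\ref{alg:compact}) aggregates neighboring keys above some section, and marks $s_\ell$ keys inside that section. A query separates at most one of these pairs. If it does, all the newly marked keys count towards its rank, and we charge the error to them. A mark records that a key has been charged.

\begin{algorithm}[t]
\caption{{\sc Compact}$(i,\ell)$}\label{alg:compact}
\begin{algorithmic}[1]
\State $b\gets$ the number of complete sections in cell $\ell$ of block $i$
\State $a\gets$ the last section among $2,\ldots,b-1$ with at least $s_\ell$ unmarked keys \label{line:find}
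\State mark $s_\ell$ unmarked keys of section $a$
\State $Z\gets$ the keys of the cell after section $a$, omitting the first if their number is odd
\State split $Z$ into consecutive pairs, and {\sc Pair-Aggregate} each with threshold $2^{\ell+1}\tau_i$
\State unmark the survivors \Comment{they join cell $\ell+1$ or become heavy}
\end{algorithmic}
\end{algorithm}

\begin{example}
Take $s_\ell=2$ and a cell with seven sections of four keys, containing $0,0,0,1,3,4,0$ marked keys. Sections $6$ and $5$ have too few unmarked keys, so $a=4$. Two more keys of section $4$ are marked, and the twelve keys above it become six keys of twice the weight. The marks behave like a counter with carries: a low section is used only after those above it are used up.
\end{example}

\para{Allowances.}
A cell with more sections can be compacted more often before Line~\ref{line:find} fails to find a section. We cannot afford many sections in all blocks at once. Each block therefore receives an integer {\em allowance} $u_i\ge0$, which changes from merge to merge. {\sc Reduce} (Algorithm~\ref{alg:reduce}) brings the block within its allowance.

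\begin{algorithm}[t]
\caption{{\sc Reduce}$(i,u_i)$}\label{alg:reduce}
\begin{algorithmic}[1]
\While{block $i$ has two light keys $z,z'$ other than its first key}
\State {\sc Pair-Aggregate}$(z,z',\tau_i)$
\EndWhile
\For{$\ell=0,\ldots,\ell^*-1$}
\While{cell $\ell$ has at least $u_i+\log q_\ell+7$ complete sections}
\State {\sc Compact}$(i,\ell)$
\EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Merging summaries}\label{sec:merge}

To merge two summaries we interleave their lists, and recompute $L$, $m$ and the blocks. We then update marks and counters as described below, and call {\sc Reduce}$(i,u_i)$ for each present scale.

\para{Hosts and guests.}
After interleaving, each point of $(0,n]$ is occupied by a key from one of the two inputs. The {\em share} of an input in an interval is the length that its keys occupy there. The {\em host} at scale $i$ is the input with the larger share of $(0,2R_i]$, with ties broken arbitrarily. The other input is the {\em guest}. Different scales may have different hosts.

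The guest's share of $(0,2R_i]$ is at most $R_i$. Thus {\em every guest key in block $i$ has come from a lower block or from the head}, and only the host's history at scale $i$ is relevant.

Each present scale has a counter $p_i$. Let $d_i$ be the guest's share of $(0,R_i]$. Scale $i$ {\em continues} if it is present in the host, the host has the same value of $m$ as the new summary, and
\[ p_i(\text{host})+d_i<R_i\ . \]
In that case we set $p_i=p_i(\text{host})+d_i$. Keys that were in block $i$ of the host and are still in block $i$ keep their marks, and all other keys of the block are unmarked. Otherwise scale $i$ {\em restarts}: we set $p_i=0$ and unmark the whole block. A restart in which only the displayed inequality fails is an {\em overflow}.

\para{Epochs and rounds.}
Join each node of the merge tree at which scale $i$ continues to its host at that scale. This partitions the nodes where scale $i$ is present into paths, which we call {\em $i$-epochs}. An edge of an $i$-epoch is {\em internal} if it also belongs to an $(i+1)$-epoch, or if scale $i+1$ is absent at its upper node. Deleting the other edges cuts the epoch into {\em $i$-rounds}.

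Block $i$ receives weight $O(R_i)$ in a round, so the number of rounds measures how hard the block is being used. We call the allowances {\em admissible} if, for every $i$ and every $i$-epoch $e$,
\begin{equation}\label{eq:kraft}
\sum_{\text{rounds $\pi$ of $e$}}\ \max_{t\in\pi}\,2^{-u_i(t)}\ \le\ 1\ .
\end{equation}
The next two lemmas hold for any admissible allowances. They also hold if $m$ is any fixed power of two in $[1,k]$. We prove them in Appendices~\ref{app:size} and~\ref{app:accuracy}.

\begin{lemma}\label{lem:size}
Line~\ref{line:find} of {\sc Compact} always finds a section. After each merge the summary has $O(k+kmL+(k/m)\sum_iu_i)$ keys, where the last term is absent if $m=k$.
\end{lemma}

\begin{lemma}\label{lem:accuracy}
For every query $y$ and $0<\eps\le1$,
\[ \E[\hr(y)]=r(y),\qquad \var[\hr(y)]\le\frac{6\,r(y)^2}{k^2},\qquad \Pr\big[|\hr(y)-r(y)|>\eps\,r(y)\big]\le2e^{-\eps^2k^2/200}\ . \]
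The same holds when the data is split among several summaries and $\hr$ is the sum of their estimates.
\end{lemma}

\para{Choosing the allowances.}
Each present scale has a second counter $A_i$. We set $W_L=1$ and $W_i=A_i+W_{i+1}$ for $i<L$, where
\[
A_i=\begin{cases}
0&\text{if scale $i$ restarts,}\\
A_i(\text{host})&\text{if it continues along an internal edge,}\\
W_i(\text{host})&\text{if it continues and a new round begins.}
\end{cases}
\]
Thus $W_i$ adds up, over the rounds of the current epoch, the latest value of $W_{i+1}$ in each round. The allowance is
\begin{equation}\label{eq:allow}
u_i=\big\lceil\log(W_i/W_{i+1})+2\log(2+\log W_i)\big\rceil\ .
\end{equation}
In Appendix~\ref{app:merges} we prove the following.

\begin{lemma}\label{lem:allow}
On every merge tree the allowances~\eqref{eq:allow} are admissible. At every node, $W_i\le4^L$ for all $i$, and $\sum_iu_i=O(L\log(L+2))$.
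\end{lemma}

\begin{theorem}\label{thm:merge}
For $0<\eps\le1$ and $0<\delta\le1/2$, there is a fully mergeable comparison-based summary with unbiased estimates, such that
\[ \Pr\big[|\hr(y)-r(y)|>\eps\,r(y)\big]\le\delta\qquad\text{for every $y$.} \]
It needs no bound on $n$. For $n\ge4/\eps$ it always stores
\[ O\big(\eps^{-1}\log(\eps n)\sqrt{\log\log(\eps n)}\,\sqrt{\log(1/\delta)}\big) \]
keys, and as many words of $O(\log n)$ bits.
\end{theorem}

\begin{proof}
Let $k$ be the least power of two that is at least $\eps^{-1}\sqrt{200\ln(2/\delta)}$. Lemma~\ref{lem:accuracy} gives the accuracy. We have $m\le2\sqrt{\log(L+2)}$, and either $m=k$ or $m^2\ge\log(L+2)$. By Lemmas~\ref{lem:size} and~\ref{lem:allow} there are $O(k+kL\sqrt{\log(L+2)})$ keys, with $L\le\lceil\log(\eps n)\rceil$. The weights and the $2L$ counters have $O(\log n)$ bits each.
\end{proof}

\section{Streams}\label{sec:stream}

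The factor $\sqrt{\log\log(\eps n)}$ comes from the second term of~\eqref{eq:allow}, which we pay at each scale because the final value of $W_i$ is not known in advance. On a stream we can pay this term once for a whole group of about $\log L$ scales. We then divide the allowance of a group among its members by the same method, recursively. Appendix~\ref{app:stream} establishes the following.

\begin{lemma}\label{lem:stream}
Fix $m$ and a bound $k2^{\Lambda}$ on the length of a stream, with $\Lambda\ge2$. Admissible allowances with $\sum_iu_i=O(\Lambda(\log^*\Lambda)^2)$ can be computed online, using $\Lambda^{O(1)}$ bits.
\end{lemma}

\begin{theorem}\label{thm:stream}
On a stream of unknown length $n\ge4/\eps$, the estimation guarantees of Theorem~\ref{thm:merge} can be achieved with
\[ O\big(\eps^{-1}\log(\eps n)\log^*(\eps n)\sqrt{\log(1/\delta)}\big) \]
weighted keys and $(\log n)^{O(1)}$ further bits.
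\end{theorem}

\begin{proof}
Choose $k$ as before. Cut the stream into segments of length $k2^{\Lambda}$ for $\Lambda=2,4,8,\ldots$, and summarize each separately. Use the allowances of Lemma~\ref{lem:stream}, and let $m$ be the smaller of $k$ and the least power of two that is at least $\log^*\Lambda$. By Lemma~\ref{lem:size}, a segment takes $O(k\Lambda\log^*\Lambda)$ keys. These bounds grow geometrically, and the last segment has $\Lambda=O(\log(\eps n))$. Lemma~\ref{lem:accuracy} applies to the sum of the estimates.
\end{proof}

\section{Concluding Remarks}

Relative-error quantile summaries can be fully mergeable and nearly optimal in size at the same time. Pair aggregation lets us treat the two requirements separately. Accuracy follows from a potential function that does not depend on how space is allocated. Size follows from the deterministic condition~\eqref{eq:kraft}. Admissible allowances with $\sum_iu_i=O(L)$ would give the optimal size $O(\eps^{-1}\log(\eps n))$ by the same proofs. We do not know whether they exist, for merges or for streams. We have also not tried to optimize the constants, the running time, or the dependence on $\delta$. Our comparison with~\cite{GSWY} is for constant $\delta$.

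\begin{thebibliography}{99}

\bibitem{ACHPWY}
P.~K. Agarwal, G.~Cormode, Z.~Huang, J.~M. Phillips, Z.~Wei, and K.~Yi.
\newblock Mergeable summaries.
\newblock {\em ACM Trans. Database Syst.}, 38(4), 2013.

\bibitem{CCD}
E.~Cohen, G.~Cormode, and N.~Duffield.
\newblock Structure-aware sampling: Flexible and accurate summarization.
\newblock arXiv:1102.5146, 2011.

\bibitem{CKLTV}
G.~Cormode, Z.~Karnin, E.~Liberty, J.~Thaler, and P.~Vesel\'y.
\newblock Relative error streaming quantiles.
\newblock {\em J. ACM}, 70(5), 2023.

\bibitem{CKMS}
G.~Cormode, F.~Korn, S.~Muthukrishnan, and D.~Srivastava.
\newblock Effective computation of biased quantiles over data streams.
\newblock In {\em ICDE}, 2005.

\bibitem{CV}
G.~Cormode and P.~Vesel\'y.
\newblock A tight lower bound for comparison-based quantile summaries.
\newblock In {\em PODS}, 2020.

\bibitem{DT}
J.-C. Deville and Y.~Till\'e.
\newblock Unequal probability sampling without replacement through a splitting method.
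\newblock {\em Biometrika}, 85(1):89--101, 1998.

\bibitem{DV}
T.~Domes and P.~Vesel\'y.
\newblock Relative error streaming quantiles with seamless mergeability via adaptive compactors.
\newblock Preprint, 2025.

\bibitem{GSWY}
E.~Gribelyuk, P.~Sawettamalya, H.~Wu, and H.~Yu.
\newblock Near-optimal relative error streaming quantile estimation via elastic compactors.
\newblock In {\em SODA}, 2025.

\bibitem{KLL}
Z.~Karnin, K.~Lang, and E.~Liberty.
\newblock Optimal quantile approximation in streams.
\newblock In {\em FOCS}, 2016.

\bibitem{MRL}
G.~S. Manku, S.~Rajagopalan, and B.~G. Lindsay.
\newblock Approximate medians and other quantiles in one pass and with limited memory.
\newblock In {\em SIGMOD}, 1998.

\bibitem{Sri}
A.~Srinivasan.
\newblock Distributions on level-sets with applications to approximation algorithms.
\newblock In {\em FOCS}, 2001.

\bibitem{ZW}
Q.~Zhang and W.~Wang.
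\newblock An efficient algorithm for approximate biased quantile computation in data streams.
\newblock In {\em CIKM}, 2007.

\bibitem{ZLXKW}
Y.~Zhang, X.~Lin, J.~Xu, F.~Korn, and W.~Wang.
\newblock Space-efficient relative error order sketch over data streams.
\newblock In {\em ICDE}, 2006.

\end{thebibliography}

\appendix

\section{Background on Quantile Summaries}\label{app:background}

\para{Compactors.}
Many quantile summaries keep one buffer for each weight $2^h$. When a buffer fills, it is sorted and every other key is passed to the next buffer~\cite{MRL}. Choosing the odd or the even keys at random makes the result unbiased~\cite{ACHPWY}. For a single rank query, this has the same effect as pair aggregation of neighbors. Relative error requires compacting only an upper part of the buffer, whose extent varies over time~\cite{CKLTV}. Domes and Vesel\'y~\cite{DV} simplify the analysis of this scheme under merges, with the same worst-case size.

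\para{Sampling and deterministic methods.}
Sampling each scale of ranks at its own rate gives size $O(\eps^{-2}\log(\eps^2n))$~\cite{ZLXKW}. Our summary reduces to sampling of this kind when $m=k$. Deterministic comparison-based summaries can achieve size $O(\eps^{-1}\log^3(\eps n))$ on streams~\cite{ZW}, and need $\Omega(\eps^{-1}\log^2(\eps n))$ keys~\cite{CV}. Randomization is therefore essential for our bounds.

\para{Lower bound.}
The bound $\Omega(\eps^{-1}\log(\eps n))$ holds even offline~\cite{CKMS,CKLTV}. For small $\eps$, there are that many ranks whose intervals of acceptable answers are disjoint. A comparison-based summary can answer two of these queries differently only if it stores a key between them.

\section{Sequences of merges}\label{app:merges}

We first show that the rounds of adjacent scales overlap in a limited way. Call scale $L-1$ the {\em top} scale of a summary. An $i$-round either lies within one $(i+1)$-epoch, or consists of nodes whose top scale is $i$.

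\begin{lemma}\label{lem:rounds}
In a merge tree with $n$ leaves:
\begin{enumerate}
\item[(i)] Over the edges of an $i$-round, the guests' shares of $(0,2R_i]$ sum to at most $2R_i$.
\item[(ii)] An $(i+1)$-epoch contains at most four $i$-rounds.
\item[(iii)] The nodes whose top scale is $i$ form at most $n/R_i$ paths, each of which is one $i$-round.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Within an $(i+1)$-epoch these shares are the increments $d_{i+1}$ of $p_{i+1}$, which stays below $2R_i$. If scale $i+1$ is absent, the whole summary weighs at most $2R_i$.

(ii) Along an $(i+1)$-epoch, scale $i$ is present, $m$ is constant, and $\sum d_{i+1}<2R_i$. An edge of this epoch fails to be in an $i$-epoch for one of two reasons. Either the hosts at scales $i$ and $i+1$ differ, which we call a switch, or they agree and scale $i$ overflows.

At a switch, the guest at scale $i+1$ has at least half of $(0,2R_i]$, so $d_{i+1}\ge R_i$. Hence there is at most one switch. On the other edges $d_i\le d_{i+1}$. In a stretch with no switch, each overflow after the first requires $\sum d_i\ge R_i$ since the previous one. So without a switch there are at most two overflows, and with a switch there is at most one on each side of it. In both cases at most three edges are cut.

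(iii) These nodes have weight in $(R_i,2R_i]$. Each has at most one child of the same kind, so they form paths. The lowest nodes of different paths summarize disjoint data, which bounds the number of paths. Scale $i$ restarts at the lowest node of a path. From there on, the previous node is the host, $m$ is constant, and the guests weigh less than $R_i$ in total. So scale $i$ continues throughout, along internal edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:allow}]
We claim that $W_i$ is nondecreasing along each $i$-epoch, by downward induction on $i$. On an internal edge, $A_i$ is unchanged and $W_{i+1}$ does not decrease. On any other edge of the epoch, the new $A_i$ equals the old $W_i$.

Fix an $i$-epoch. Let $V_j$ be the value of $W_i$ at the end of its $j$th round, and let $V_0=0$. At a node of round $j$ we have $W_i=V_{j-1}+W_{i+1}\le V_j$, so
\[ 2^{-u_i}\ \le\ \frac{W_i-V_{j-1}}{W_i(2+\log W_i)^2}\ \le\ \sum_{v=V_{j-1}+1}^{V_j}\frac1{v(2+\log v)^2}\ . \]
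These ranges of $v$ are disjoint for different rounds. The terms with $2^h\le v<2^{h+1}$ sum to at most $(h+2)^{-2}$, and $\sum_{h\ge0}(h+2)^{-2}<1$. This proves~\eqref{eq:kraft}.

Now fix a node with $L\ge1$ scales and restrict to its subtree. Let $Z_i$ be the sum, over all $i$-epochs, of the last value of $W_i$, and let $Z_L=0$. Then $Z_i$ is also the sum, over all $i$-rounds, of the last value of $W_{i+1}$. This value is $1$ for a round at the top scale. For any other round it is at most the last value in the enclosing $(i+1)$-epoch. Lemma~\ref{lem:rounds}(ii) and (iii) give
\[ Z_i\ \le\ 2^{L-i}+4Z_{i+1}\ ,\qquad\text{so}\qquad Z_0\le\sum_{i<L}4^i2^{L-i}\le4^L\ . \]
At our node, $W_i\le W_0\le Z_0$. The first terms in~\eqref{eq:allow} telescope, and therefore
\[ \textstyle\sum_iu_i\le2L+L\big(1+2\log(2+2L)\big)\ . \qedhere \]
\end{proof}

\section{Analysis of Compact}\label{app:size}

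\begin{proof}[Proof of Lemma~\ref{lem:size}]
Fix an $i$-epoch and a cell $\ell$. The parameter $m$ is constant in the epoch. Write $w=2^\ell\tau_i$, $s=s_\ell$ and $q=q_\ell$. Define the {\em usage} of the cell by
\[ U=\frac1s\sum_{z\text{ marked}}2^{-\mathrm{sec}(z)}\ , \]
where $\mathrm{sec}(z)$ is the number of the section containing $z$. At the start of the epoch $U=0$. We show that $U<1/4$ throughout. This suffices: if Line~\ref{line:find} fails, then section $2$ has more than $s$ marked keys, and so $U>1/4$. In what follows we consider the history up to the first failure, if there is one.

\para{Changes in usage.}
Arriving keys are unmarked, and can only push other keys to later sections. If a key keeps its mark in a merge, then the keys that preceded it in the host's cell also stay in the cell. A compaction removes a suffix of the cell. Hence {\em the position of a marked key in its cell never decreases}, and $U$ can grow only through new marks.

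Consider a compaction of a cell with $2sx$ keys, where $x$ need not be an integer, so that $b=\lfloor x\rfloor$. The new marks add $2^{-a}$ to $U$. Each section strictly between $a$ and $b$ has at least $s+1$ marked keys, of which at least $s$ are removed. So $U$ grows by at most
\begin{equation}\label{eq:usage}
2^{-a}-\sum_{a<j<b}2^{-j}\ =\ 2^{1-b}\ \le\ 4\cdot2^{-x}\ .
\end{equation}
At least $2s$ keys are removed, so $x$ drops by at least $1$.

\para{Arrivals in a round.}
Fix a round, and observe it from just after the interleaving at its first node. We claim that at most $5qs$ keys arrive in the cell.

Keys enter block $i$ either from a guest or from the host's lower blocks and head. The latter weigh at most $R_i$ at the start, and gain weight only from guests. All guest keys concerned lie within $(0,2R_i]$. By Lemma~\ref{lem:rounds}(i), the total weight entering block $i$ is at most $3R_i$.

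The keys of the block that are lighter than $w$ initially weigh at most $R_i+w\le2R_i$. An aggregation that produces a key of weight $w$ lowers this total by $w$, and no aggregation raises it. So the arrivals weigh at most $5R_i$, and there are at most $5R_i/w=5qs$ of them.

\para{Usage in a round.}
Let $u^*$ be the least allowance of block $i$ in the round, and let $B=u^*+\log q+7$. Every compaction in the round has $x\ge B$. Consider
\[ f=(2^{1-B}-2^{-x})_+\ . \]
Initially $f\le2^{1-B}$. An arrival increases $x$ by $1/(2s)$, and hence increases $f$ by at most $2^{-B}/s$. Departures do not increase $f$, and a compaction lowers it by at least $2^{-x}$. By~\eqref{eq:usage}, the total growth of $U$ in the round is at most
\[ 4(2+5q)\,2^{-B}\ \le\ 28q\,2^{-B}\ =\ \tfrac7{32}\,2^{-u^*}\ . \]
Summing over the rounds and using~\eqref{eq:kraft}, we obtain $U\le7/32<1/4$.

\para{Size.}
After {\sc Reduce}, block $i$ has at most two light keys and at most $km+1$ heavy keys. It has no cells if $m=k$. Otherwise, put $j=\ell^*-\ell$, so that $s_\ell=O(2^{-j/2}k/m)$. By~\eqref{eq:sq}, the number of medium keys is at most
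\[ \sum_\ell2s_\ell(u_i+\log q_\ell+7)\ =\ O\Big(\frac km\sum_{j\ge1}2^{-j/2}(u_i+\log m+j)\Big)\ =\ O\Big(\frac{ku_i}m+k\Big)\ . \]
The head has at most $k$ keys.
\end{proof}

Marks are placed only in sections $2$ and later. By the observation on positions above, {\em a marked key is never the first key of its block}. We use this below.

\section{Analysis of accuracy}\label{app:accuracy}

Fix a query $y$. We give each stored key $z$, of weight $w$ in block $i$, a {\em charge}
\[
c(z)=\begin{cases}
\tau_i+w&\text{if $z$ is light,}\\
2\sqrt{w\tau_i}&\text{if $z$ is medium and unmarked,}\\
2\sqrt{2w\tau_i}&\text{if $z$ is medium and marked,}\\
2R_i/k^2&\text{if $z$ is heavy.}
\end{cases}
\]
Keys in the head have charge $0$. Medium keys have $2w\le\omega_i$, so $c(z)\le2R_i/k^2$ in all cases. For a summary with estimate $x=\hr(y)$, define the potential
\[ \Phi=\sum_{z\le y}w(z)c(z)+G(x)\ ,\qquad G(x)=\sum_{i\text{ present}}\frac{R_i}{k^2}\,(x-R_i-p_i)_+\ . \]
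The first part accounts for aggregations, and $G$ accounts for overflows. Only scales with $R_i<x$ contribute to either part, and these $R_i$ sum to at most $2x$. Hence
\begin{equation}\label{eq:phi}
0\le\Phi\le4x^2/k^2\ .
\end{equation}
Also, $G$ is convex, and its left derivative at $x$ lies in $[0,2x/k^2]$.

\begin{lemma}\label{lem:interleave}
After interleaving and updating marks and counters, the potential of the new summary is at least the sum of the potentials of its two inputs.
\end{lemma}

\begin{proof}
We first look at the charges. A key leaving the head cannot lose charge. Suppose that a key of weight $w$ moves to a higher block, or that its value of $m$ increases. Its lower threshold changes from $\tau$ to some $\tau'\ge2\tau$. Its old charge is $\tau+w$ if it was light, and at most $2\sqrt{2w\tau}\le2\sqrt{w\tau'}$ otherwise. There are three cases.
\begin{itemize}
\item If it is now heavy, it has the largest charge possible in its new block, which is at least the largest possible in its old one.
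\item If it is now medium, it was not light, and its charge is $2\sqrt{w\tau'}$.
\item If it is now light, its charge is $\tau'+w\ge\max\{\tau+w,\,2\sqrt{w\tau'}\}$.
\end{itemize}
In each case the charge does not decrease. Guest keys in block $i$ have always moved up. So the only keys of block $i$ that lose charge are marked host keys that stay in the block during an overflow. Each loses at most $(1-1/\sqrt2)\,2R_i/k^2\le R_i/k^2$.

Fix $i$, and write $R=R_i$ and $d=d_i$. Let $\mu$ be the weight of the keys $z\le y$ in block $i$ that lose charge. Let $x_1,x_2$ be the estimates of the host and the guest, so that $x=x_1+x_2$. Let $g,g_1,g_2$ be the values of the term $(x-R_i-p_i)_+$ for the new summary, the host and the guest, taken as $0$ where the scale is absent. Write $p$ for the host's counter. It suffices to prove
\[ g\ \ge\ g_1+g_2+\mu\ . \]

\para{Scale $i$ continues.}
Here $\mu=0$, $p+d<R$ and $g=(x-R-p-d)_+$.

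Suppose $x_2\le R$, so that $g_2=0$. If $g_1>0$, then the keys up to $y$ cover $(0,R]$. Thus $x_2\ge d$, and $g\ge g_1$.

Suppose $x_2>R$. The guest's share of $(0,2R]$ is at most $R$, so the keys up to $y$ cover $(0,2R]$ and $x_1\ge R>p+d$. Since also $d<R$, we have $x_1-p-d\ge g_1$. Therefore $g\ge(x_1-p-d)+(x_2-R)\ge g_1+g_2$.

\para{Scale $i$ restarts.}
Now $g=(x-R)_+\ge(x_1-R)_++g_2$, which settles the case $\mu=0$. If $\mu>0$ there is an overflow, so $p+d\ge R$.

Consider a key counted in $\mu$. It was not the first in its block, so in the host its interval lay to the right of $R$. The interleaving shifts it by at least $d$, and it then ends by $2R$. So in the host it ended by $2R-d\le R+p$. All these keys therefore lay in $(R,\min\{x_1,R+p\}]$, and
\[ \mu\ \le\ \min\{(x_1-R)_+,\,p\}\ =\ (x_1-R)_+-g_1\ . \qedhere \]
\end{proof}

Call a {\em step} either one aggregation of two light keys or one call to {\sc Compact}.

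\begin{lemma}\label{lem:step}
Suppose that a step changes the estimate from $x$ to $x+\Delta$. Given the past, $\E[\Delta]=0$ and $|\Delta|\le x/k$. Either $\Delta$ is symmetric or $|\Delta|\le x/k^2$. Moreover, $\Phi$ increases by at least
\[ \Delta^2+\beta\Delta\ , \]
for some $\beta\in[0,5x/k^2]$ that is determined before the step.
\end{lemma}

\begin{proof}
By convexity, $G$ increases by at least $\beta_0\Delta$, with $\beta_0\in[0,2x/k^2]$. It remains to bound the change in $\sum_{z\le y}w(z)c(z)$. Let the step be in block $i$, and write $\tau=\tau_i$. If a pair is separated, its lower key is at most $y$, and so $R_i<x$.

\para{Light keys.}
Before and after the step, each of the two keys has $wc=w(\tau+w)$, including the end cases $w=0$ and $w=\tau$. If both keys are at most $y$, then $\Delta=0$. Their weights move apart with a fixed sum, so by convexity their contribution does not decrease. If both exceed $y$, nothing changes. If $y$ separates them, the contribution of the lower key changes by $\Delta^2+(\tau+2w)\Delta$. Here $|\Delta|\le\tau\le x/k^2$ and $\tau+2w\le3x/k^2$.

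\para{Compaction.}
Let the keys of the cell have weight $w=2^\ell\tau$, and put $c^*=2\sqrt{2w\tau}$. Each has charge at most $c^*$. Each survivor has charge exactly $c^*$, whether it is medium or has just become heavy. So neither the pairs below $y$ nor the new marks lower the sum. If no pair is separated, then $\Delta=0$ and we are done.

Otherwise exactly one pair is separated, and $\Delta=\pm w$ with equal probability, where $w<\omega_i\le x/k$. The contribution of this pair changes by at least $c^*\Delta$, and $c^*\le2x/k^2$. All $s_\ell$ newly marked keys are at most $y$. They add
\[ s_\ell\,w\cdot2(\sqrt2-1)\sqrt{w\tau}\ \ge\ 4(\sqrt2-1)\,w^2\ \ge\ \Delta^2\ . \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:accuracy}]
Let $r=r(y)$. The case $r=0$ is trivial, so assume $r>0$. Start with one summary for each leaf, and perform the merges one at a time. Let $M$ and $P$ be the sums of the estimates and of the potentials of the summaries that currently exist. Initially $M=r$ and $P=0$, and finally $M=\hr(y)$. By~\eqref{eq:phi}, $0\le P\le4M^2/k^2$ at all times. Interleaving leaves $M$ unchanged, and by Lemma~\ref{lem:interleave} it does not decrease $P$. The number of steps is bounded, and $M$ is a martingale, so $\E[\hr(y)]=r$.

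\para{Variance.}
By Lemma~\ref{lem:step}, at the end of the process
\[ \var[M]=\E\Big[\sum\Delta^2\Big]\le\E[P]\le\frac4{k^2}\big(r^2+\var[M]\big)\ . \]
Since $k\ge4$, this gives $\var[M]\le6r^2/k^2$.

\para{Tail bound.}
Stop the process as soon as $|M-r|>\eps r$. Let $\theta=\pm\eps k^2/(100r)$ and
\[ Y=\exp\big(\theta(M-r)-2\theta^2P\big)\ . \]
Before each step $x\le M\le2r$, so $|2\theta\beta|\le1/5$. Put $\theta'=\theta(1-2\theta\beta)$, so that $\theta'^2\le2\theta^2$. By Lemma~\ref{lem:step}, the step multiplies $Y$ by at most
\[ \exp(\theta'\Delta-2\theta^2\Delta^2)\ \le\ \exp(\xi-\xi^2)\ ,\qquad\text{where }\xi=\theta'\Delta\ . \]
The right side has conditional expectation at most $1$. If $\Delta$ is symmetric, this follows from $\cosh\xi\le e^{\xi^2}$. Otherwise $|\Delta|\le2r/k^2$, so $|\xi|\le1/2$ and $e^{\xi-\xi^2}\le1+\xi$. Thus $Y$ is a supermartingale, with initial value $1$.

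If the process stops, then $M\le2r(1+1/k)\le5r/2$, and so $P\le25r^2/k^2$. If in addition $M-r$ has the sign of $\theta$, then
\[ \ln Y\ \ge\ |\theta|\eps r-50\,\theta^2r^2/k^2\ =\ \eps^2k^2/200\ . \]
Markov's inequality, applied for each sign of $\theta$, completes the proof.
\end{proof}

\section{Allowances for streams}\label{app:stream}

In a stream, the nodes of interest are the times $1,\ldots,n$, with $n\le k2^\Lambda$. Once a scale is present, its host is always the previous summary. For $0\le i\le\Lambda$, let $\mathcal E_i$ be the partition of time into the initial interval in which scale $i$ is absent, followed by the $i$-epochs. Then $\mathcal E_\Lambda$ has a single interval. The $i$-rounds are the nonempty intersections of $i$-epochs with intervals of $\mathcal E_{i+1}$. By Lemma~\ref{lem:rounds}(ii) and (iii), an interval of $\mathcal E_{i+1}$ meets at most four intervals of $\mathcal E_i$. Hence, for $a\le b$,
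\begin{equation}\label{eq:overlap}
\text{an interval of $\mathcal E_b$ meets at most $4^{b-a}$ intervals of $\mathcal E_a$.}
\end{equation}

\para{Tasks.}
Let $X$ be a set of times. We say that a function $v$ on $X$ is {\em admissible for $(a,b,X)$} if, for every $e\in\mathcal E_a$,
\[ \sum_{e'\in\mathcal E_b}\ \max_{t\in e\cap e'\cap X}2^{-v(t)}\le1\ , \]
where an empty maximum is $0$. A {\em task} $(a,b,X,\rho)$ has width $g=b-a\ge1$ and an integer parameter $\rho\ge1$. At each time we learn whether that time is in $X$. We are promised that, for every $e\in\mathcal E_a$, the set $e\cap X$ meets at most $2^{\rho g}$ intervals of $\mathcal E_b$.

A solution outputs integers $u_a(t),\ldots,u_{b-1}(t)\ge0$ at each time $t\in X$, such that each $u_i$ is admissible for $(i,i+1,X)$. Its {\em cost} is $\max_t\sum_iu_i(t)$. Lemma~\ref{lem:stream} asks for a solution to the task with $a=0$, $b=\Lambda$, $\rho=1$ and all times in $X$.

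\begin{lemma}\label{lem:coarse}
Given a task and $a=a_0<a_1<\cdots<a_J=b$, we can compute positive integers $v_0(t),\ldots,v_{J-1}(t)$ online, such that $v_j$ is admissible for $(a_j,a_{j+1},X)$ and
\[ \textstyle\sum_jv_j(t)\le(\rho+4)g+J\big(7+2\log(\rho g)\big)\ . \]
This takes $O(J\rho g)$ bits.
\end{lemma}

\begin{proof}
We apply the rule of Section~\ref{sec:merge} to the partitions $\mathcal E_{a_j}$, restricted to $X$. Let $V_J=1$. For $j<J$ and $t\in X$, let $e$ be the interval of $\mathcal E_{a_j}$ that contains $t$. Cut $e\cap X\cap[1,t]$ into parts according to $\mathcal E_{a_{j+1}}$. Let $V_j(t)$ be the sum, over the nonempty parts, of the value of $V_{j+1}$ at the last time of the part. Set
\[ v_j=\big\lceil\log(V_j/V_{j+1})+2\log(2+\log V_j)\big\rceil\ . \]
The first two paragraphs of the proof of Lemma~\ref{lem:allow} apply with these parts as rounds, and show that $v_j$ is admissible.

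By downward induction on $j$, $V_0(t)$ is at most the number of sequences $e_0,\ldots,e_J$ in which $e_j\in\mathcal E_{a_j}$, $t\in e_0$, and each $e_j\cap e_{j+1}\cap X$ is nonempty. By~\eqref{eq:overlap}, each $e_J$ ends at most $4^g$ such sequences.

To count the possible $e_J$, note that $e_j$ meets at most $4^{a_j-a}$ intervals of $\mathcal E_a$, and that these are consecutive. So every interval of $\mathcal E_a$ that meets $e_{J-1}$ lies within $\sum_{j<J}4^{a_j-a}<4^g/3$ places of $e_0$. There are at most $4^g$ intervals in this range, and $e_J$ shares a time of $X$ with one of them. By the promise, there are at most $4^g2^{\rho g}$ choices of $e_J$.

Thus $V_j\le V_0\le2^{(\rho+4)g}$. The bound on $\sum_jv_j$ follows by telescoping, since $2+(\rho+4)g\le7\rho g$. For each $j$ we store two counters, and flags that record which intervals have ended since the last time in $X$.
\end{proof}

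\begin{proof}[Proof of Lemma~\ref{lem:stream}]
Define $D(g)=0$ for $g\le64$, and $D(g)=1+D(\lceil\log g\rceil)$ otherwise. This function is nondecreasing, and is $O(\log^*g)$. We show by induction on $g$ that every task has a solution of cost at most
\begin{equation}\label{eq:cost}
g\,(D+5)(\rho+17D+5)\ ,\qquad\text{where }D=D(g)\ .
\end{equation}

\para{Base case: $g\le2^{\rho+5}$.}
Apply Lemma~\ref{lem:coarse} with $a_j=a+j$, and output $u_{a+j}=v_j$. Since $\log(\rho g)\le2\rho+5$, the cost is at most $g(5\rho+21)$.

\para{General case: $g>2^{\rho+5}$.}
Here $g>64$, $\rho<g$ and $D\ge1$. Divide the scales into $J\le2g/\log g$ consecutive groups, of widths $g_j=a_{j+1}-a_j\le\lceil\log g\rceil$, and apply Lemma~\ref{lem:coarse}. As $7+2\log(\rho g)\le6\log g$, we have $\sum_jv_j\le(\rho+16)g$. Put $\rho_j(t)=\lceil v_j(t)/g_j\rceil$, so that
\begin{equation}\label{eq:avg}
\textstyle\sum_jg_j\,\rho_j(t)\le(\rho+17)g\ .
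\end{equation}
For each $j$ and each integer $h\ge1$, let $X_{j,h}=\{t\in X:\rho_j(t)=h\}$. On this set $2^{-v_j}\ge2^{-hg_j}$. Since $v_j$ is admissible, $(a_j,a_{j+1},X_{j,h},h)$ satisfies the promise of a task. We solve all these subtasks recursively, side by side.

At a time $t\in X_{j,h}$, and for $a_j\le i<a_{j+1}$, we output the subtask's value of $u_i(t)$ plus $h$. The times in $X_{j,h}$ then contribute at most $2^{-h}$ to any sum that defines admissibility for $(i,i+1,X)$. As $\sum_{h\ge1}2^{-h}=1$, this is a solution. By induction and~\eqref{eq:avg}, its cost is at most
\[ \max_t\sum_jg_j\Big[(D+4)\big(\rho_j+17(D-1)+5\big)+\rho_j\Big]\ \le\ g\Big[(D+4)(\rho+17D+5)+\rho+17\Big]\ , \]
which is at most~\eqref{eq:cost}. For $g=\Lambda$ and $\rho=1$ we obtain cost $O(\Lambda(\log^*\Lambda)^2)$.

\para{Storage.}
A task in the general case uses $g^{O(1)}$ bits of its own. By~\eqref{eq:avg} it has $g^{O(1)}$ subtasks, each with parameter $g^{O(1)}$ and width at most $\lceil\log g\rceil$. Those in the base case use $g^{O(1)}$ bits each. The total is therefore at most a fixed power of the product $\Lambda\cdot\lceil\log\Lambda\rceil\cdot\lceil\log\lceil\log\Lambda\rceil\rceil\cdots$, taken over the levels of the recursion. This is $\Lambda^{O(1)}$.
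\end{proof}

\end{document}
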